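# An excluded-minor theorem for Laplacian integrality and the spectral recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matroid complexes and shifted complexes have integer Laplacian spectra and satisfy the same spectral recursion. Duval and Reiner asked for a common generalization that explains this. We determine the largest class of relative simplicial complexes that is closed under the three operations in the recursion and has either property. The two classes coincide and have a single excluded minor, with three vertices and four faces. Their members are exactly the relative complexes whose vertex-weighted Laplacian eigenvalues are sums of vertex weights. The class is closed under pullback along flag matroids. This gives an explicit common generalization of matroids and shifted complexes, and proves Duval's conjectures on strong maps and on Steiner complexes.

## 1. Introduction

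Let $E$ be a finite set. An *interval* is a family $\Phi\subseteq 2^E$ such that $F\subseteq G\subseteq H$ and $F,H\in\Phi$ imply $G\in\Phi$. Equivalently, $\Phi=\Delta\setminus\Delta'$ for simplicial complexes $\Delta,\Delta'$. In particular, every simplicial complex is an interval. We write $F+e$ for $F\cup\{e\}$ and $ab$ for $\{a,b\}$.

Given weights $w_e\ge0$, put $w(A)=\sum_{e\in A}w_e$ and
$$\partial[F]=\sum_{e\in F,\ F-e\in\Phi}\pm\sqrt{w_e}\,[F-e],$$
with the usual signs. Let $L_k(\Phi;w)$ be $\partial\partial^*+\partial^*\partial$ acting on faces of cardinality $k$. Call $\Phi$ *Laplacian integral* if every $L_k$ has integer eigenvalues when $w\equiv1$.

Duval [D2] defines *deletion*, *contraction* and *reduction*, all of which produce intervals:
$$\Phi-e=\{F\in\Phi:e\notin F\},\qquad \Phi/e=\{F-e:e\in F\in\Phi\},\qquad \Phi\|e=\{F\in\Phi:F\triangle e\notin\Phi\}.$$
Let $\mathrm{Sp}_\Phi=\sum_k t^k\sum_\lambda q^\lambda$, where $\lambda$ runs over the eigenvalues of $L_k(\Phi;w)$. Consider the identity
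$$\mathrm{Sp}_\Phi=q^{w_e}\,\mathrm{Sp}_{\Phi-e}+t\,q^{w_e}\,\mathrm{Sp}_{\Phi/e}+(1-q^{w_e})\,\mathrm{Sp}_{\Phi\|e}.\tag{1}$$
Duval's *spectral recursion* is (1) for $w\equiv1$ and all $e$.

### Previous results

- Matroid complexes are Laplacian integral (Kook–Reiner–Stanton [KRS]), as are shifted complexes (Duval–Reiner [DR]). Weighted versions are due to Denham [De] and Duval–Klivans–Martin [DKM], respectively.
- Building on Kook [Ko], Duval [D1] proved the spectral recursion for both classes, by separate arguments. He asked for the largest class satisfying it.
- Duval [D2] treated shifted pairs, and matroid pairs related by a strong map of rank difference one. He conjectured integrality and the recursion for all strong maps [D2, Conjecture 6.3].
- Duval [D3] announced integrality for matroid Steiner complexes and conjectured the recursion for them.

Duval and Reiner have repeatedly asked for a class that contains matroids and shifted complexes and explains their integrality; see Samper [Sa, Question 1.1]. I know of no previous solution to this question or to the two conjectures.

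### New results

Fix $e$ and write $\Phi_0=\Phi-e$ and $\Phi_1=\Phi/e$. The *elementary minors* of $\Phi$ at $e$ are the following four families on $E-e$:
$$\Phi_0,\qquad \Phi_1,\qquad \Phi_0\setminus\Phi_1=(\Phi\|e)-e,\qquad \Phi_1\setminus\Phi_0=(\Phi\|e)/e.$$
A *minor* is obtained by zero or more such steps. An interval is *zigzag-free* if it has no minor isomorphic to
$$Z=\{a,\ ab,\ b,\ bc\}\subseteq 2^{\{a,b,c\}}.$$

**Theorem A.** *For an interval $\Phi$, the following are equivalent.*

(a) *$\Phi$ is zigzag-free.*

(b) *There are integers $m_k(A)\ge0$ such that, for all $k$ and $w$,*
$$\det(\lambda-L_k(\Phi;w))=\prod_{A\subseteq E}(\lambda-w(A))^{m_k(A)}.$$

(c) *Identity (1) holds for all $e$ and all $w$.*

(d) *Every $L_k(\Phi;w)$ has integer eigenvalues for all positive integer weights $w$.*

(e) *Every minor of $\Phi$ is Laplacian integral.*

(f) *Every minor of $\Phi$ satisfies the spectral recursion.*

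(g) *For every minor $\Theta$ and every vertex $e$, the intervals $\Theta$ and $\Theta\|e$ have the same real Betti numbers.*

*In that case, let $f_k(B)$ be the number of $k$-element faces left after reducing by all elements of $B$. This number does not depend on the order of the reductions, and*
$$m_k(A)=\sum_{C\subseteq A}(-1)^{|A\setminus C|}f_k(E\setminus C).\tag{2}$$

Thus, among classes closed under deletion, contraction and reduction, the zigzag-free intervals form both the largest Laplacian integral class and the largest class satisfying the recursion.

The second theorem produces many members of this class. For matroids on $E$, write $N\to N'$ (a *strong map*) if $\mathrm{cl}_N(F)\subseteq\mathrm{cl}_{N'}(F)$ for all $F$. Let $n=|E|$. A *complete flag* is a chain $M_0\to\cdots\to M_n$ in which $M_i$ has rank $n-i$. It defines a map
$$\sigma:2^E\to2^{[n]},\qquad \sigma(F)=\{i:r_{M_{i-1}}(F)>r_{M_i}(F)\}.$$

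**Theorem B.** *If $\Omega\subseteq2^{[n]}$ is a zigzag-free interval, then so is $\sigma^{-1}(\Omega)$.*

**Corollary C.** *The following intervals satisfy (a)–(g).*

1. *The family $\{F:(|F|-r_{N_1}(F),\dots,|F|-r_{N_m}(F))\in O\}$, for any chain $N_1\to\cdots\to N_m$ and any order-convex set $O\subseteq\mathbb N^m$.*
2. *The pair of independence complexes $(IN(N),IN(N'))$, for any strong map $N\to N'$.*
3. *The Steiner complex $\{F\subseteq E:z\notin\mathrm{cl}_M(F)\}$, for any matroid $M$ on $E+z$.*

Parts 2 and 3 prove Duval's two conjectures. Part 1 is an explicit common generalization. Matroids are the case $m=1$, $O=\{0\}$. Shifted complexes arise when $O$ is a down-set and $N_i$ has the $i$ largest vertices as loops and all other vertices as coloops.

The reference to minors in (e) is necessary: the 6-cycle is Laplacian integral but not zigzag-free. I do not know whether the unweighted recursion for $\Phi$ alone, without its minors, implies (a).

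The main work is the implication (a)⇒(b). Deletion and contraction describe the Laplacian at $w_e=0$, while reduction describes its bounded eigenvalues as $w_e\to\infty$. We prove a rigidity theorem that recovers the spectrum from such limits. Sending several weights to infinity at once leads outside the class of set families, so we begin in a linear-algebraic setting.

## 2. Clifford pairs

Let $\mathcal W$ be a finite-dimensional real inner product space with symmetric, pairwise anticommuting involutions $\gamma_e$ for $e\in E$. A *pair* on $E$ consists of two subspaces $V=(S,T)$ of $\mathcal W$ satisfying the following symmetry condition. For each $e$, some orthogonal map preserves $S$ and $T$, anticommutes with $\gamma_e$, and commutes with the other $\gamma_f$.

For $x\in\mathbb R^E$, put $w_e=x_e^2$ and $c_B=\sum_{e\in B}x_e\gamma_e$, so that $c_B^2=w(B)$. Writing $P$ for orthogonal projections, define
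$$L_V(x)=P_S\,c_EP_T\,c_E|_S,\qquad \chi_V=\det(\lambda-L_V(x)).$$
By the symmetry condition, $\chi_V$ is a polynomial in $(\lambda,w)$. It is homogeneous and monic in $\lambda$, and its roots lie in $[0,w(E)]$. Interchanging $S$ and $T$ changes it only by a power of $\lambda$. The *complement* $\overline V=(S,T^\perp)$ has $L_{\overline V}=w(E)-L_V$.

Put $\ell_A=\lambda-w(A)$. For $\mu:2^E\to\mathbb Z$, put $\ell^\mu=\prod_A\ell_A^{\mu(A)}$. We say that $V$ is *linear*, of *type* $\mu$, if $\chi_V=\ell^\mu$.

We use three operations on pairs.

- The *restriction* $V|_C$ forgets the $\gamma_e$ with $e\notin C$. Write $V\backslash e=V|_{E-e}$.
- For nonempty $B\subseteq E$, fix $x_B$ with nonzero entries and let $\beta=c_B/\sqrt{w(B)}$. Define a pair on $E\setminus B$ by
$$V{\downarrow}B=(S\cap\beta T^\perp,\ T\cap\beta S^\perp).$$
- With the same $\beta$, define
$$V{\uparrow}B=\overline{\overline V{\downarrow}B}=(S\cap\beta T,\ T+\beta S).$$

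The last two depend on $x_B$ when $|B|>1$. They commute with forgetting elements outside $B$. Strings of operations are read from left to right. The corresponding operations on types, for $A$ contained in the new ground set, are
$$(\mu\backslash e)(A)=\mu(A)+\mu(A+e),\qquad(\mu{\downarrow}B)(A)=\mu(A),\qquad(\mu{\uparrow}B)(A)=\mu(A\cup B).$$

If $V|_e$ is linear, the compression of the projection $\gamma_eP_T\gamma_e$ to $S$ is again a projection. Therefore
$$P_S\text{ commutes with }\gamma_eP_T\gamma_e,\qquad S=S(V{\downarrow}e)\oplus S(V{\uparrow}e),\tag{3}$$
where the sum is orthogonal.

**Lemma 1.** *Let $C=E\setminus B$. Up to a nonzero constant, $\chi_{V{\downarrow}B}$ is the leading coefficient in $s$ of $\chi_V(\lambda,sw_B,w_C)$. Hence, if $V$ has type $\mu$, then $V\backslash e$, $V{\downarrow}B$ and $V{\uparrow}B$ have types $\mu\backslash e$, $\mu{\downarrow}B$ and $\mu{\uparrow}B$.*

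*Proof.* Put $M_B=P_Tc_B|_S$, and let
$$D_B=\begin{pmatrix}0&M_B^*\\M_B&0\end{pmatrix}$$
act on the external sum $S\oplus T$. Then $\det(z-D_E)=z^{\dim T-\dim S}\chi_V(z^2,w)$.

Write $V{\downarrow}B=(S',T')$ and $r=\operatorname{rank}M_B$. We have $\ker D_B=S'\oplus T'$ and
$$\dim S-\dim S'=r=\dim T-\dim T'.\tag{4}$$
The leading term of $\det(z-\sqrt s\,D_B-D_C)$ is a nonzero constant times $s^r\det(z-D')$, where $D'$ is the compression of $D_C$ to $\ker D_B$. This proves the first assertion.

The statements about types follow factor by factor, using complements for $\uparrow$. ∎

Write $V\equiv V'$ if the two pairs have the same space $S$ and the same operators $L(x)$.

**Lemma 2.** *The three operations preserve $\equiv$. Moreover, let $A,B\subseteq E$ be disjoint and nonempty. Then $V{\downarrow}B{\uparrow}A$ and $V{\uparrow}A{\downarrow}B$ have the same space $S$. If $V|_{(A\cup B)+g}$ is linear for every $g\notin A\cup B$, then*
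$$V{\downarrow}B{\uparrow}A\equiv V{\uparrow}A{\downarrow}B.$$

*Proof.* Restriction and complementation clearly preserve $\equiv$. In the notation above, $S'=\ker L_V(x_B,0)$, and $T'$ is the orthogonal complement of $M_BS$ in $T$. Thus, for $v\in S'$,
$$\langle v,L_{V{\downarrow}B}\,v\rangle=\min_{u\in S}\|M_Cv+M_Bu\|^2=\min_{u\in S}\lim_{s\to\infty}\big\langle v+\tfrac us,\ L_V(sx_B,x_C)(v+\tfrac us)\big\rangle .$$
So $\downarrow$, and hence $\uparrow$, preserves $\equiv$.

Let $\alpha=c_A/\sqrt{w(A)}$. By the definitions, both composite pairs have first space
$$S\cap\alpha T\cap\beta T^\perp\cap\alpha\beta S^\perp.\tag{5}$$
Their second spaces satisfy
$$(T\cap\beta S^\perp)+(\alpha S\cap\alpha\beta T^\perp)\ \subseteq\ (T+\alpha S)\cap(\beta S^\perp+\alpha\beta T^\perp).$$
The difference of the two operators $L$ is therefore semidefinite, and it suffices to show that their traces agree.

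Each trace is a linear form in the remaining weights. Its coefficient of $w_g$ depends only on $V|_{(A\cup B)+g}$. If that restriction has type $\tau$, both coefficients equal $\tau(A+g)$ by Lemma 1. ∎

Factor $\chi_V=p\,\ell^{\mu_0}$, where the polynomial $p$ is divisible by no $\ell_A$. Define $p{\downarrow}B$ and $p{\uparrow}B$ by
$$\chi_{V{\downarrow}B}=(p{\downarrow}B)\,\ell^{\mu_0{\downarrow}B},\qquad \chi_{V{\uparrow}B}=(p{\uparrow}B)\,\ell^{\mu_0{\uparrow}B},$$
and similarly for iterated operations. These are polynomials, by Lemma 1.

**Lemma 3.** *Let $E=A\sqcup B$ with both parts nonempty. For generic $x$, the number $0$ is not a root of $p{\uparrow}A$, and $w(A)$ is not a root of $p{\downarrow}B$.*

*Proof.* The space (5) is both the kernel of $L_{V{\uparrow}A}$ and the $w(A)$-eigenspace of $L_{V{\downarrow}B}$. A vector $v$ in it satisfies $c_Av\in T$, $c_Bv\in T^\perp$ and $c_Bc_Av\in S^\perp$. Hence
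$$L_Vv=P_S(c_A+c_B)c_Av=w(A)v.$$
For generic $x$, this space therefore has dimension at most $\mu_0(A)$. The factors coming from $\ell^{\mu_0}$ already account for that multiplicity. ∎

## 3. A rigidity theorem

**Theorem 4.** *Let $V$ be a pair on $n\ge3$ elements, and let $\mu:2^E\to\mathbb Z$. Suppose that, for every $e$, the pairs $V\backslash e$, $V{\downarrow}e$ and $V{\uparrow}e$ have types $\mu\backslash e$, $\mu{\downarrow}e$ and $\mu{\uparrow}e$. Then $V$ has type $\mu$.*

The delicate point is the dependence of $V{\downarrow}\{e,f\}$ on the ratio of the two weights. Fix distinct $e,f$ and write
$$\beta=\cos\theta\,\gamma_e+\sin\theta\,\gamma_f,\qquad \sin2\theta\ne0.$$
For further distinct elements $g_1,g_2,\dots$, put
$$V_k=V{\downarrow}\{e,f\}{\downarrow}g_1\cdots{\downarrow}g_k.$$
Call an operator-valued function of $\theta$ *tame* if it equals $X+\beta Y\beta$ with $X,Y$ independent of $\theta$.

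**Lemma 5.**

(i) *If $V|_{\{e,f,g_1,\dots,g_k\}}$ is linear, the projection onto $S(V_k)$ is tame.*

(ii) *If $V|_{\{e,f,g_1,\dots,g_k,h\}}$ is linear, the projection onto $S(V_k{\uparrow}h)$ is tame.*

*Proof.* We first prove (i) for $k=0$. Put
$$J=\gamma_e\gamma_f,\qquad Q=P_S,\qquad R=\gamma_eP_T\gamma_e .$$
Then $J^2=-1$ and $J^{-1}RJ=\gamma_fP_T\gamma_f$. Define $Q_\pm=\frac12(Q\pm J^{-1}QJ)$, and likewise $R_\pm$. The plus parts commute with $J$, and the minus parts anticommute with $J$. By (3), each of $Q_\pm$ commutes with each of $R_\pm$.

The square of a difference of two projections commutes with both of them. Hence $Q_-^2$ and $R_-^2$ commute with $Q$, $R$ and $J$. So $\mathcal W$ is an orthogonal sum of three subspaces, invariant under $Q,R,J$ and independent of $\theta$, on which respectively:

1. $Q_-=0$;
2. $R_-=0$;
3. $Q_-$ and $R_-$ are invertible.

Let $U=\gamma_e\beta=\exp(\theta J)$. Then $S(V_0)=\operatorname{im}Q\cap\ker R_\theta$, where
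$$R_\theta=\beta P_T\beta=U^{-1}RU=R_++R_-U^2.$$

On the first subspace, the projection onto this intersection is $U^{-1}Q(1-R)U$. Extended by zero, it has the form $\beta Y\beta$. On the second subspace, the projection is the constant operator $Q(1-R)$. On the third, the commutator
$$[Q,R_\theta]=2\sin2\theta\;Q_-R_-J$$
is invertible, so the intersection is zero. This proves (i) for $k=0$.

Next, (i) for $k$ implies (ii) for $k$. Restrict $V$ to the elements listed in (ii), so that it is linear. Repeated use of Lemma 2 gives $V_k{\uparrow}h\equiv(V{\uparrow}h)_k$. Now apply (i) to $V{\uparrow}h$.

Finally, (i) and (ii) for $k$ imply (i) for $k+1$, by the orthogonal decomposition in (3). ∎

**Lemma 6.** *Assume the hypotheses of Theorem 4, and let $E=\{e,f,g_1,\dots,g_k,a,b\}$. Then, for all $\theta$,*
$$\operatorname{tr}L_{V_k}^2=\sum_{A\subseteq\{a,b\}}\mu(A)\,w(A)^2.\tag{6}$$

*Proof.* Write $V_k=(S',T')$ and $c=x_a\gamma_a+x_b\gamma_b$. Let $\Pi_a,\Pi_b$ be the projections onto $S(V_k{\uparrow}a)$ and $S(V_k{\uparrow}b)$. They are tame by Lemma 5. By (3),
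$$K:=cP_{T'}cP_{S'}=x_a\,c\gamma_a\Pi_a+x_b\,c\gamma_b\Pi_b.$$
Since $c\gamma_a$ and $c\gamma_b$ commute with $\beta$, the operator $K$ is tame, say $K=X+\beta Y\beta$. Thus
$$\operatorname{tr}L_{V_k}^2=\operatorname{tr}K^2=\operatorname{tr}X^2+\operatorname{tr}Y^2+2\operatorname{tr}(X\beta Y\beta)$$
is a quadratic form in $(\cos\theta,\sin\theta)$. By Lemma 1 it is even in $\theta$. It is therefore an affine function of $\cos^2\theta$, and it suffices to check (6) in the limits $\theta\to0$ and $\theta\to\pi/2$.

We claim that, as $\theta\to0$, the two subspaces of $V_j$ converge to those of $V{\downarrow}e{\downarrow}f{\downarrow}g_1\cdots{\downarrow}g_j$, for $0\le j\le k$. Their dimensions agree, by (4) and by Lemma 1 applied to the linear pair $V|_{\{e,f,g_1,\dots,g_j\}}$. So we need only show that limits of vectors lie in the stated subspaces.

For $j=0$, suppose $v_\theta\in S$, $P_T\beta v_\theta=0$, and $v_\theta\to v$ along a sequence $\theta\to0$. Then $P_T\gamma_ev=0$. Pairing $P_T\beta v_\theta=0$ with any $u\in T\cap\gamma_eS^\perp$ gives $\langle u,\gamma_fv_\theta\rangle=0$. Hence $v\in S(V{\downarrow}e{\downarrow}f)$. The argument for $T$ is symmetric. For $j>0$, use induction and the fact that a limit of intersections lies in the intersection of the limits.

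Since $V{\downarrow}e$ has type $\mu{\downarrow}e$, the claim and Lemma 1 give (6) as $\theta\to0$. Interchanging $e$ and $f$ gives the other limit. ∎

*Proof of Theorem 4.* We use two elementary facts about a monic factor $p'$ of the polynomial $\chi$ of a pair on a set $C$.

**(P1)** The $j$th power sum of the roots of $p'$ is a homogeneous polynomial of degree $j$ in $w$. If $j<|C|$, it is determined by its restrictions to the coordinate hyperplanes.

**(P2)** Suppose $p'$ has degree $d_0+d_1$ and its first two power sums are $d_1w(C)$ and $d_1w(C)^2$. Then $p'=\lambda^{d_0}\ell_C^{d_1}$. Indeed, its roots satisfy $\sum_i\lambda_i(w(C)-\lambda_i)=0$, and every term is nonnegative.

We argue by induction on $n$. Factor $\chi_V=p\,\ell^{\mu_0}$ as before, and put $\nu=\mu-\mu_0$. The hypotheses say that
$$p|_{w_e=0}=\ell^{\nu\backslash e},\qquad p{\downarrow}e=\ell^{\nu{\downarrow}e},\qquad p{\uparrow}e=\ell^{\nu{\uparrow}e}.$$
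We must show that $\nu=0$ and $p=1$. Lemma 3 gives
$$\nu(\{e\})=\nu(E-e)=0\qquad\text{for all }e.\tag{7}$$

**Step 1: $\nu(E\setminus\{e,f\})=0$ for all distinct $e,f$.**

For $n=3$ this is part of (7), so let $n\ge4$. We show that every $V_k$ with $0\le k\le n-4$ has type
$$\mu^{(k)}=\mu{\downarrow}\{e,f,g_1,\dots,g_k\}.$$
The case $k=0$ and Lemma 3 then complete the step. We use downward induction on $k$, for all choices of $\theta$ and the $g_i$.

Let $k=n-4$, with remaining elements $a,b$. Put $p'=p{\downarrow}\{e,f\}{\downarrow}g_1\cdots{\downarrow}g_k$. By (7), (P1) and Lemma 6, it satisfies (P2) with $d_0=\nu(\emptyset)$ and $d_1=\nu(ab)$. So $V_k$ has type $\mu^{(k)}$.

Now let $k<n-4$, and let $h$ be a remaining element.

- The pair $V_k\backslash h=(V\backslash h)_k$ has type $\mu^{(k)}\backslash h$, by Lemma 1.
- The pair $V_k{\downarrow}h$ has type $\mu^{(k)}{\downarrow}h$, by downward induction.
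- Repeated use of Lemma 2 gives $V_k{\uparrow}h\equiv(V{\uparrow}h)_k$, which has type $\mu^{(k)}{\uparrow}h$. Each use needs only the linearity of restrictions of $V$ to at most $k+4<n$ elements.

The pair $V_k$ has at least three and fewer than $n$ elements. By induction on $n$, it has type $\mu^{(k)}$.

**Step 2: $\nu=0$.**

Suppose $\nu(A)\ne0$ for some proper subset $A$ of $E$. Choose $A$ maximal among such proper subsets, and put $B=E\setminus A$. By (7) and Step 1, $|B|\ge3$.

Let $p'=p{\uparrow}A$, interpreted as $p$ if $A=\emptyset$. Maximality of $A$ gives
$$p'|_{w_b=0}=\lambda^{\nu(A)}\ell_{B-b}^{\nu(E)}\qquad\text{for all }b\in B.$$
By (P1) and (P2), $p'=\lambda^{\nu(A)}\ell_B^{\nu(E)}$. Thus $\lambda$ divides $p'$. This contradicts Lemma 3, or the definition of $p$ if $A=\emptyset$.

So $\nu$ is supported on $\{E\}$. The same computation with $A=\emptyset$ gives $p=\ell_E^{\nu(E)}$. Hence $\nu(E)=0$ and $p=1$. ∎

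## 4. Proof of Theorem A

The induction requires arbitrary families $\Phi\subseteq2^E$, viewed as induced subgraphs of the cube. Their minors are defined as before. A *zigzag* is a family on three elements consisting of the four vertices of a path whose three edges have different directions. A family is *zigzag-free* if none of its minors is a zigzag.

This agrees with the earlier definition. A zigzag that is an interval alternates between two adjacent levels and has complementary ends, so it is isomorphic to $Z$.

Let $\mathcal W$ be the exterior algebra of $\mathbb R^E$, with orthonormal basis $[F]$. Let $\gamma_e$ be exterior multiplication by $e$ plus its adjoint, so that $\gamma_e[F]=\pm[F\triangle e]$. (The matrix $\sum_e\gamma_e$ is the signed cube used by Huang [Hu].) Define
$$V_\Phi=(\text{span of the even faces of }\Phi,\ \text{span of the odd faces of }\Phi).$$
The maps $[F]\mapsto(-1)^{|F\cap\{e\}|}[F]$ provide the required symmetries. Call $\Phi$ *linear* if $V_\Phi$ is linear.

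Let $D_\Phi$ be the compression of $c_E$ to the span of $\Phi$. Then $\Phi$ is linear exactly when $\det(\lambda-D_\Phi^2)$ is a product of forms $\ell_A$. For an interval, $D_\Phi=\partial+\partial^*$ and $D_\Phi^2=\bigoplus_kL_k$. So linearity is condition (b).

Fix $e$ and split $\mathcal W$ according to whether $e\in F$. Each of our three operations gives a direct sum of two pairs coming from families on $E-e$, with $S$ and $T$ interchanged in the second summand:

| Pair | The two families |
|---|---|
| $V_\Phi\backslash e$ | $\Phi_0$ and $\Phi_1$ |
| $V_\Phi{\downarrow}e$ | $\Phi_0\setminus\Phi_1$ and $\Phi_1\setminus\Phi_0$ |
| $V_\Phi{\uparrow}e$ | the two *mixed families* at $e$ |

A mixed family consists of the members of $\Phi_0\cap\Phi_1$ of one parity and the members of $\Phi_0\cup\Phi_1$ of the other. By Lemma 1, minors of linear families are linear.

**Lemma 7.** *A family on at most three elements is linear if and only if it is not a zigzag.*

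*Proof.* If $\dim S\le1$, then $L$ is empty or a scalar $w(A)$. Linearity is preserved by interchanging $S$ and $T$. It is also preserved by complementing $T$ within its parity class, which replaces $L$ by $w(E)-L$. This settles every case except $|E|=3$ and $\dim S=\dim T=2$.

In that case, count the antipodal pairs in $\Phi$. If there are two, $\Phi$ consists of two disjoint edges and is linear. If there are none, complementing $T$ gives the previous case. If there is one, $\Phi$ is a zigzag. Then, at $w\equiv1$,
$$L=\begin{pmatrix}1&\pm1\\\pm1&2\end{pmatrix},$$
with eigenvalues $(3\pm\sqrt5)/2$. ∎

**Lemma 8.** *If $\Phi$ is a zigzag-free family on four elements, then none of its mixed families is a zigzag.*

*Proof.* Suppose a mixed family $\Psi$ at $e$ is a zigzag. Symmetries of the cube preserve minors and zigzags. We may therefore assume that $\Psi=\{\emptyset,b,bc,abc\}$, and that $\Psi$ agrees with $\Phi_0\cap\Phi_1$ on even sets and with $\Phi_0\cup\Phi_1$ on odd sets.

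Thus $\emptyset$ and $bc$ lie in both $\Phi_i$, while $a$ and $c$ lie in neither. The other four sets form the path $b,ab,abc,ac$. At each of them, at most one $\Phi_i$ differs from $\Psi$. Label the set by that $i$, or by $*$ if neither differs.

Both labels $0$ and $1$ occur, because neither $\Phi_i$ is a zigzag. Choose a $0$ and a $1$ as close together as possible on the path. Up to interchanging $\Phi_0$ and $\Phi_1$, one of the following rows applies; a dot denotes an unspecified label.

| $b$ | $ab$ | $abc$ | $ac$ | Faces $F\in\Phi$ such that | These faces are |
|:-:|:-:|:-:|:-:|---|---|
| 0 | 1 | · | · | $c\notin F$ | $\emptyset,\ e,\ be,\ abe$ |
| · | · | 0 | 1 | $c\in F$ | $bc,\ bce,\ abce,\ ace$ |
| 0 | $*$ | 1 | · | $b\in F$ | $be,\ bce,\ bc,\ abc$ |
| · | 0 | $*$ | 1 | $a\in F$ | $ab,\ abc,\ abce,\ ace$ |
| · | 0 | 1 | · | $b\in F,\ F-b\notin\Phi$ | $ab,\ abc,\ bc,\ bce$ |
| 0 | $*$ | $*$ | 1 | $c\in F,\ F-c\notin\Phi$ | $bc,\ abc,\ abce,\ ace$ |

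In the fifth row we may assume that $ac$ is not labelled $0$, since otherwise the second row applies with the labels interchanged. Every row exhibits a zigzag minor of $\Phi$, a contradiction. ∎

**Theorem 9.** *A family is linear if and only if it is zigzag-free.*

*Proof.* Linear families are zigzag-free, by Lemma 7 and closure under minors. We prove the converse by induction on $n=|E|$. By Lemma 7 we may assume $n\ge4$.

Let $\Phi$ be zigzag-free and put $V=V_\Phi$. By induction, all $V\backslash e$ and $V{\downarrow}e$ are linear. In particular, every restriction of $V$ to three elements is linear. Lemma 2 therefore gives
$$V{\uparrow}e{\downarrow}f\equiv V{\downarrow}f{\uparrow}e\qquad(e\ne f).\tag{8}$$

*Each $V{\uparrow}e$ is linear.* For $n=4$ this follows from Lemmas 7 and 8. Let $n\ge5$. The pairs $(V{\uparrow}e)\backslash f=(V\backslash f){\uparrow}e$ are linear by Lemma 1, and so are the pairs in (8). Hence all elementary minors of each mixed family $\Psi$ at $e$ are linear, and thus zigzag-free. Since $\Psi$ has at least four ground elements, it is itself zigzag-free. By induction it is linear.

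*The types are compatible.* A function on $2^E$ is uniquely specified by its images under $\backslash e$ and ${\downarrow}e$. Let $\mu_e$ be the function whose images are the types of $V\backslash e$ and $V{\downarrow}e$. For $f\ne e$, the function $\mu_e\backslash f$ and the type of $V\backslash f$ have the same images under $\backslash e$ and ${\downarrow}e$. So they are equal.

Define $\mu^e$ in the same way, using ${\uparrow}e$. Again $\mu^e\backslash f$ is the type of $V\backslash f$ for every $f$.

The difference of any two of these $2n$ functions is killed by every operation $\backslash f$. It is therefore a multiple of $(-1)^{|A|}$. Comparing the exponents of $\lambda$ in (8) gives $\mu^e(\{e\})=\mu_f(\{e\})$. Thus $\mu^e=\mu_f$ whenever $e\ne f$. Since $n\ge3$, all $2n$ functions coincide.

Theorem 4 now shows that $V$ is linear. ∎

*Proof of Theorem A.* Theorem 9 gives (a)⇔(b).

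**(b)⇒(c) and formula (2).** Let $S$ be the span of the $k$-element faces of $\Phi$, and let $T$ be the span of all its faces. The pair $V=(S,T)$ has $L_V=L_k(\Phi;w)$, so it has type $m_k$. Setting $w_e=0$ gives $L_k(\Phi-e)\oplus L_{k-1}(\Phi/e)$.

We claim that $L_{V{\downarrow}e}=L_k(\Phi\|e)$. The first space of $V{\downarrow}e$ is spanned by the $k$-element faces $G$ of $\Phi\|e$. The second is spanned by those $F\in\Phi$ for which $F\triangle e$ is not a $k$-element face of $\Phi$. Suppose such an $F$ is adjacent to such a $G$, and $F\triangle e\in\Phi$. Then $|F\triangle e|=k\pm2$, so $G\triangle e$ lies between $G$ and $F\triangle e$. This forces $G\triangle e\in\Phi$, a contradiction. So only faces of $\Phi\|e$ contribute, proving the claim.

Lemma 1 now gives
$$\mathrm{Sp}_{\Phi-e}+t\,\mathrm{Sp}_{\Phi/e}=\sum_{k,A}m_k(A)t^kq^{w(A-e)},\qquad \mathrm{Sp}_{\Phi\|e}=\sum_{k}\sum_{A\not\ni e}m_k(A)t^kq^{w(A)}.$$
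Identity (1) follows term by term. Iterating the second formula gives $f_k(B)=\sum_{A\cap B=\emptyset}m_k(A)$. Möbius inversion gives (2).

**(c)⇒(b).** Put $h_\Phi(\lambda)=\det(\lambda-D_\Phi^2)$. Identity (1) at $t=1$ says that
$$h_\Phi(\lambda)\,h_{\Phi\|e}(\lambda-w_e)=h_{\Phi-e}(\lambda-w_e)\,h_{\Phi/e}(\lambda-w_e)\,h_{\Phi\|e}(\lambda).$$
The polynomials $h_{\Phi-e}$, $h_{\Phi/e}$ and $h_{\Phi\|e}$ do not involve $w_e$. So each irreducible factor of $h_\Phi$ is annihilated by either $\partial/\partial w_e$ or $\partial/\partial w_e+\partial/\partial\lambda$. This holds for every $e$, so the factor is a polynomial in a single $\ell_A$. Being homogeneous and irreducible, it is a scalar multiple of $\ell_A$.

**(b)⇔(d).** One direction is clear. Assume (d). By Hilbert's irreducibility theorem, an irreducible factor of $h_\Phi$ over $\mathbb Q$ remains irreducible in $\lambda$ at some positive integer point $w$. So every such factor has the form $\lambda-\sum_e a_ew_e$. When $w$ is a standard basis vector, $D_\Phi^2$ is a projection. Hence each $a_e$ is $0$ or $1$.

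**The remaining implications.** Condition (a) passes to minors, so it implies (e) and (f). The multiplicity of the eigenvalue $0$ is the Betti number, so taking the coefficient of $q^0$ gives (f)⇒(g).

Finally, the Laplacian eigenvalues of $Z$ are $(3\pm\sqrt5)/2$. Thus $Z$ is acyclic and not Laplacian integral. But $Z\|a=\{a,bc\}$ has two nonzero Betti numbers. So each of (e) and (g) implies (a). ∎

*Remark.* Lemma 2.7 in the arXiv version of [D2] asserts that reduction preserves the Betti numbers of every interval. The interval $Z$ is a counterexample, and Theorem A shows that it is the only minor-minimal one. Our proofs use neither that lemma nor its consequences.

## 5. Flag matroids

Let $I$ be a finite totally ordered set. Call $\sigma:2^E\to2^I$ a *flag map* if, whenever $e\notin F$,
$$\sigma(F+e)=\sigma(F)\sqcup\{i(F,e)\},$$
where the index $i(F,e)$ weakly decreases as $F$ grows. We allow $\sigma(\emptyset)\neq\emptyset$. The map of a complete flag is a flag map, with $i(F,e)=\min\{i:e\in\mathrm{cl}_{M_i}(F)\}$. We prove Theorem B for all flag maps.

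For distinct $e,f\notin F$, put
$$j=i(F,f),\quad j'=i(F+e,f),\quad k=i(F,e),\quad k'=i(F+f,e).$$
Computing $\sigma(F+e+f)$ in two ways gives $\{j,k'\}=\{k,j'\}$. Hence
$$\text{either}\quad j=j'\ne k=k',\qquad\text{or}\quad j=k>j'=k'.\tag{9}$$

We also use two consequences of Theorem 9. A family is zigzag-free if and only if all its connected components in the cube are. Also, adjoining a vertex that lies in no face, or in every face, preserves zigzag-freeness.

*Proof of Theorem B.* The family $\Phi=\sigma^{-1}(\Omega)$ is an interval because $\sigma$ is monotone. We use induction on $|E|$.

**$\Phi$ is not $Z$.** Suppose $E=\{a,b,c\}$ and $\Phi=Z$. Put $i_u=i(\emptyset,u)$. Since $a,b\in\Phi$ and $c\notin\Phi$, the index $i_c$ differs from $i_a$ and $i_b$. If $i_a=i_b$, then $\sigma(ac)=\sigma(bc)$, which is impossible. So the three indices are distinct, and
$$\sigma(F)=\sigma(\emptyset)\cup\{i_u:u\in F\}\qquad\text{for all }F.$$
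Then $Z$ is obtained from $\Omega$ by deletions and contractions, a contradiction.

It remains to show that the elementary minors at each $e$ are zigzag-free.

**The minors $\Phi_0$ and $\Phi_1$.** These are the pullbacks of $\Omega$ under the flag maps $F\mapsto\sigma(F)$ and $F\mapsto\sigma(F+e)$ on $E-e$. So induction applies.

**The minor $X=\Phi_0\setminus\Phi_1$.** For $h\in I$, let
$$\Omega_h=\{G\in\Omega:h\notin G,\ G+h\notin\Omega\}.$$
This is a zigzag-free interval. Put
$$X_h=\{F\subseteq E-e:\sigma(F)\in\Omega_h,\ i(F,e)=h\},$$
and define $X_{\le h}$ in the same way with $i(F,e)\le h$. Then $X$ is the disjoint union of the $X_h$.

On an edge $F\subset F+f$ of $X$ we have $j\ne k$, because $F+f\in\Phi$ and $F+e\notin\Phi$. So $k=k'$ by (9). Thus $X_h$ is a union of components of $X$.

On an edge of $X_{\le h}$ we have $j\ne h$ and $k'\le k\le h$. By (9), $k=h$ if and only if $k'=h$. Thus $X_h$ is also a union of components of $X_{\le h}$. It therefore suffices to show that $X_{\le h}$ is zigzag-free.

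Insert a new element $*$ into $I$ immediately above $h$. For $F\subseteq E-e$, define
$$\sigma'(F)=\begin{cases}\sigma(F)+*&\text{if }i(F,e)\le h,\\ \sigma(F+e)&\text{if }i(F,e)>h.\end{cases}$$
Adding $f$ to $F$ adds exactly one element to $\sigma'(F)$. That element is $j$ if $k\le h$, it is $j'$ if $k'>h$, and it is $*$ if $k>h\ge k'$.

By (9), the added element is always the median of $j$, $j'$ and $*$. This median weakly decreases as $F$ grows, so $\sigma'$ is a flag map. Since
$$X_{\le h}=(\sigma')^{-1}\{G+*:G\in\Omega_h\},$$
induction applies.

**The minor $\Phi_1\setminus\Phi_0$.** Replace the faces of $\Phi$ and $\Omega$ by their complements. Replace $\sigma$ by $F\mapsto I\setminus\sigma(E\setminus F)$, which is a flag map for the reversed order on $I$. This reduces to the previous case. ∎

A complex on an ordered vertex set is *shifted* if replacing a vertex of a face by a smaller vertex outside that face always gives a face.

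**Lemma 10.** *If $\Delta$ and $\Delta'$ are shifted for the same order, then $\Phi=\Delta\setminus\Delta'$ is zigzag-free.*

*Proof.* Shifted complexes, including the void complex, are closed under deletion, contraction, union and intersection. Also
$$\Phi_0\setminus\Phi_1=\Delta_0\setminus(\Delta'_0\cup\Delta_1),\qquad \Phi_1\setminus\Phi_0=(\Delta_1\cap\Delta'_0)\setminus\Delta'_1.$$
So these intervals form a minor-closed class.

Suppose $\Phi=Z$. Then $c\in\Delta'$ and $b\notin\Delta'$, so $c<b$. But $ab\in\Delta$ and $ac\notin\Delta$, so $b<c$. This is a contradiction. ∎

*Proof of Corollary C.* By Higgs's factorization theorem [Ku], every strong map between distinct matroids on $E$ factors into strong maps of rank difference one. So every chain of strong maps lies in a complete flag. For such a flag,
$$|F|-r_{M_i}(F)=|\sigma(F)\cap[i]|.$$

For part 1, let $N_s=M_{i_s}$. The given family is the pullback of
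$$\Omega=\{G\subseteq[n]:(|G\cap[i_1]|,\dots,|G\cap[i_m]|)\in O\}.$$
The set $O$ is a difference of two down-sets. Hence $\Omega$ is a difference of two complexes that are shifted for the reversed order on $[n]$. Apply Lemma 10 and Theorem B.

Part 2 is the case $m=2$, $O=\{0\}\times\{1,2,\dots\}$.

In part 3, the complex is void or a full simplex if $z$ is a loop or a coloop. Otherwise $M\backslash z\to M/z$ is a step $M_{i-1}\to M_i$ of a complete flag. The Steiner complex is then the pullback of the simplex $\{G:i\notin G\}$. ∎

Theorem B also gives a characterization that mentions only unweighted simplicial complexes. A *blow-up* of $\Delta$ replaces each vertex $e$ by $w_e\ge1$ copies. Its faces are obtained by choosing one copy of each vertex in a face of $\Delta$.

**Corollary 11.** *A simplicial complex is zigzag-free if and only if all its blow-ups are Laplacian integral.*

*Proof.* Adding one copy $e'$ of $e$ is a pullback on $E+e'$. Indeed, let $\sigma$ replace $e'$ by $e$ in sets that contain $e'$ but not $e$, and fix all other sets. This is a flag map for any order with $e'<e$. So blow-ups of zigzag-free complexes are zigzag-free, and hence Laplacian integral.

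Conversely, send $e$ to $w_e^{-1/2}$ times the sum of its copies, and extend to exterior algebras. This embedding intertwines the weighted operators $\partial,\partial^*$ of $\Delta$ with the unweighted operators of the blow-up. So integrality of all blow-ups implies condition (d). ∎

## 6. Reduction cannot be omitted

No finite list of excluded deletions and contractions describes our class, even among simplicial complexes.

**Proposition 12.** *For every $k\ge2$ there is a complex $\Delta^{(k)}$ on $2k$ vertices that is not zigzag-free, although all its single-vertex deletions and contractions are shifted.*

*Proof.* Let $P_i=\{a_i,b_i\}$, $u=\{a_1,\dots,a_k\}$ and $u'=\{b_1,\dots,b_k\}$. Put
$$\Gamma=\{F:|F\cap(P_i\cup\dots\cup P_k)|\le k-i+1\text{ for all }i\},\qquad \Delta^{(k)}=\Gamma\setminus\{u,u'\}.$$
The complex $\Gamma$ is shifted for the order $b_1<a_1<b_2<a_2<\cdots$. The set $u$ is a facet, and replacing any of its vertices by a larger one outside $u$ gives a nonface. So $\Gamma\setminus\{u\}$ is shifted. By symmetry, $\Gamma\setminus\{u'\}$ is shifted for another order.

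Since $u$ and $u'$ are complementary, every deletion or contraction of $\Delta^{(k)}$ is also one of $\Gamma\setminus\{u\}$ or of $\Gamma\setminus\{u'\}$. Hence it is shifted.

Now let $X=(\Delta^{(k)}-a_k)\setminus(\Delta^{(k)}/a_k)$. Since $a_kb_k$ is not a face,
$$(X/b_k)\setminus(X-b_k)=\{G:G+a_k,\ G+b_k\in\Delta^{(k)}\}=\Delta^{(k-1)},$$
where $G$ ranges over subsets of $P_1\cup\dots\cup P_{k-1}$. So $\Delta^{(2)}$ is a minor of $\Delta^{(k)}$. Finally, $\Delta^{(2)}$ is the path with three edges, and its reduction at an end vertex gives $Z$. ∎
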